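\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Bifurcations on convex solids via grafting]{Bifurcations of gradient vector fields on convex solids via grafting onto a g\"omb\"oc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibria of a homogeneous convex body are the zeros of a gradient vector field on the 2-sphere. Domokos, Holmes and L\'angi proved that every primary and every secondary transition between generic fields of this kind takes place in some one-parameter family of convex bodies. We give a short proof of their theorem, in which a single formula grafts a shrunken copy of the given family of fields onto an explicit g\"omb\"oc. The construction does not depend on the type of the bifurcation. It therefore also realizes the tertiary transitions, as those authors conjectured, and the bodies it produces are smooth.
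\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

As a pebble wears down, it gains and loses positions in which it can rest on a horizontal plane. For a homogeneous convex body $K\subset\R^3$ these positions are the critical points of the radial function $r_K:\S^2\to\R$, where $r_K(u)$ is the distance from the center of mass to $\partial K$ in the direction $u$. The critical points and the separatrices of $\nabla r_K$ form the \emph{topology graph} of $K$. Generic bodies are sorted into \emph{primary classes} by their numbers of minima and maxima, into \emph{secondary classes} by the abstract topology graph, and into \emph{tertiary classes} by the graph together with its embedding in $\S^2$. A survey can be found in \cite{LV}.

V\'arkonyi and Domokos \cite{VD} constructed a body with one minimum and one maximum, the \emph{g\"omb\"oc}, and reached all other primary classes from it by small truncations. Domokos, L\'angi and Szab\'o \cite{DLS} refined the truncations to reach all tertiary classes. Domokos, Holmes and L\'angi \cite{DHL} then asked which transitions between classes can occur. Their proof starts from a combinatorial lemma that places each secondary transition next to two primary ones. It continues with a two-parameter family of truncations of a body supplied by \cite{DLS}, and ends with another truncation that restores the center of mass. The combinatorial lemma does not cover tertiary transitions, which were left as a conjecture.

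Here we copy the entire vector field onto a convex body in one step. We need no graph operations and no analysis of individual bifurcations, and we use none of the results of \cite{VD,DLS,DHL}.

\subsection{Definitions and main result}

Smooth means $C^\infty$. A \emph{family} of functions or of Riemannian metrics on $\S^2$ consists of smooth objects depending continuously, in the $C^\infty$ topology, on $\lambda\in[0,1]$. A family of gradient vector fields is $\mathbf v(\lambda)=\nabla^{g_\lambda}f_\lambda$, where $f_\lambda$ is a family of functions and $g_\lambda$ is a family of metrics. We write $g_0$ for the round metric and $\nabla$ for its gradient.

\begin{defn}
Two vector fields on $\S^2$ are \emph{equivalent} if an orientation-preserving homeomorphism of $\S^2$ carries the directed orbits of one onto those of the other.
\end{defn}

Such a homeomorphism carries one topology graph onto the other, so equivalent fields are topologically equivalent in the sense of \cite{DHL}. Multiplying a field by a positive smooth function gives an equivalent field. We let all flows run uphill; reversing every field would change nothing. Nor does it matter whether the gradient of $r_K$ is taken on $\S^2$ or on $\partial K$: the metric of $\partial K$ is $r_K^2g_0+dr_K^2$, and the corresponding gradient is $\nabla r_K/(r_K^2+|\nabla r_K|^2)$.

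The next two definitions follow \cite{DHL}. A gradient field is \emph{generic} if its critical points are nondegenerate and no orbit joins two saddles.

\begin{defn}
The \emph{vertices} of the \emph{metagraph} $\mathcal G$ are the embedded topology graphs of generic gradient fields. An \emph{edge} is a family $\mathbf v(\lambda)$ that joins two distinct vertices and is generic except at one value $\lambda^\star\in(0,1)$, where it has a codimension~1 bifurcation: either a saddle-node, or a connection between two nondegenerate saddles. The edge is \emph{primary} if its ends lie in different primary classes, \emph{secondary} if they share their primary but not their secondary class, and \emph{tertiary} otherwise.
\end{defn}

\begin{defn}
A family $\mathbf v(\lambda)$ is \emph{physical} if there are convex bodies $K(\lambda)$, depending continuously on $\lambda$, such that $\nabla r_{K(\lambda)}$ is equivalent to $\mathbf v(\lambda)$ for every $\lambda\in[0,1]$. A vertex is physical if a constant family representing it is physical.
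\end{defn}

\begin{thm}\label{thm:main}
Every vertex and every edge of $\mathcal G$ is physical.
\end{thm}

For vertices this is due to \cite{DLS}. For primary and secondary edges it is the main theorem of \cite{DHL}, and for tertiary edges it is Conjecture~2 of that paper. We deduce it from a statement in which genericity plays no role. A \emph{persistent maximum} of $\mathbf v(\lambda)=\nabla^{g_\lambda}f_\lambda$ is a continuous path $p_\lambda\in\S^2$, $\lambda\in[0,1]$, such that $p_\lambda$ is a nondegenerate local maximum of $f_\lambda$ for every $\lambda$.

\begin{thm}\label{thm:graft}
Every family of gradient vector fields with a persistent maximum is physical. The bodies can be chosen smooth and arbitrarily close to the unit ball, with $r_{K(\lambda)}$ continuous in $\lambda$ in the $C^\infty$ topology.
\end{thm}

\subsection{Sketch of proof}

For a function $F$ on $\S^2$ we define the \emph{moment}
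\[
m(F)=\int_{\S^2}F(u)\,u\,du\in\R^3 .
\]
If $m(F)=0$ and $\varepsilon$ is small, then $(1+\varepsilon F)^{1/4}$ is the radial function of a convex body, measured from its center of mass. So we only have to make the moment of $f_\lambda$ vanish without changing its flow. A conformal dilation preserves gradient lines, and it squeezes everything except a neighborhood of the persistent maximum into a tiny cap. Outside this cap we add a g\"omb\"oc function, that is, a function with zero moment and only two critical points. Its maximum takes over the role of the persistent one. The moment of the sum is small, and we cancel it by a correction supported away from the cap.

Section~\ref{sec:dyn} contains three facts about gradient flows, and Section~\ref{sec:geom} contains the construction. Apart from calculus and basic properties of flows, the only result we quote is uniformization on $\S^2$, and even this is unnecessary if $g_\lambda=g_0$.

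Several ingredients come from earlier work. The plan of modifying a g\"omb\"oc near an equilibrium goes back to \cite{VD,DLS}, and a second, distant modification is used to restore the center of mass in \cite{DHL}. The formula for the g\"omb\"oc function and the use of $r_K^4$ are taken from Sloan \cite{Sloan}; related perturbations of the ball appear in \cite{LW,WXY}. Concentrating critical points by conformal maps is familiar from problems of prescribed curvature, see e.g.\ \cite{MM}. Lemma~\ref{lem:source} is the usual fundamental domain argument near a source, cf.\ \cite{PM}.

\section{Dynamical part}\label{sec:dyn}

\begin{lem}\label{lem:persist}
Every edge of $\mathcal G$ has a persistent maximum.
\end{lem}

\begin{proof}
Let $p$ be a global maximum point of $f_{\lambda^\star}$. It is not a saddle-node, since some orbit emanates from a saddle-node and $f_{\lambda^\star}$ increases along that orbit. Hence $p$ is nondegenerate, and the implicit function theorem gives a branch $p_\lambda$ of nondegenerate maxima for $\lambda$ near $\lambda^\star$.

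At any $\lambda_0\ne\lambda^\star$ all critical points are nondegenerate. By the implicit function theorem and compactness, the critical points of $f_\lambda$ for $\lambda$ near $\lambda_0$ form finitely many disjoint continuous branches, each nondegenerate and of constant type. If $p_\lambda$ is defined up to $\lambda_0$, it follows one of these branches, and so it extends to a neighborhood of $\lambda_0$. Thus it extends to $[0,1]$.
\end{proof}

We identify $u=(x,y,z)\in\S^2$ with its stereographic coordinate
\[
w=\frac{y+iz}{1-x}\in\mathbb C\cup\{\infty\},
\]
and near $\infty$ we use $\zeta=1/w$. The \emph{radial derivative} of a function $h$ is
$Xh(w)=\frac{d}{dt}h(tw)\big|_{t=1}$. If $0$ is a critical point of $h$, then
\begin{equation}\label{eq:radial}
Xh(w)=\int_0^1\Hess h(tw)(w,w)\,dt .
\end{equation}
Thus $Xh$ has a strict sign on any punctured disk about $0$ on which the Hessian is definite.

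If $\Phi$ is an orientation-preserving diffeomorphism with $\Phi^*g=c\,g_0$ for a positive function $c$, then
\begin{equation}\label{eq:conf}
\nabla(f\circ\Phi)=c\,\Phi^*(\nabla^gf),
\end{equation}
so $\nabla(f\circ\Phi)$ is equivalent to $\nabla^gf$. For $g=g_0$ this applies to rotations and to the dilations $w\mapsto tw$, $t>0$. For other metrics we use the classical uniformization theorem in the following form \cite{AB,EE}: \emph{for every smooth metric $g$ on $\S^2$ there is a unique orientation-preserving diffeomorphism $\Phi_g$ fixing $0,1,\infty$ such that $\Phi_g^*g$ is conformal to $g_0$, and $g\mapsto\Phi_g$ is continuous in the $C^\infty$ topologies.}

\begin{lem}\label{lem:normal}
In proving Theorem~\ref{thm:graft} we may assume that $\mathbf v(\lambda)=\nabla f_\lambda$, that $\infty$ is a nondegenerate local maximum of $f_\lambda$, and that
\begin{equation}\label{eq:normal}
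f_\lambda(\infty)=0,\qquad Xf_\lambda(w)>0\quad\text{for }1\le|w|<\infty .
\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{eq:conf} three times. Composing $f_\lambda$ with $\Phi_{g_\lambda}$ makes the metric round. Composing with a continuous path of rotations, obtained by lifting the path of maxima to $SO(3)$, puts the persistent maximum at $\infty$. By compactness of $[0,1]$, the functions $\zeta\mapsto f_\lambda(1/\zeta)$ now have negative definite Hessians on a common disk $|\zeta|\le1/R$. By \eqref{eq:radial} their radial derivatives are negative for $0<|\zeta|\le1/R$, which means that $Xf_\lambda(w)>0$ for $R\le|w|<\infty$. Finally, we replace $f_\lambda(w)$ by $f_\lambda(Rw)-f_\lambda(\infty)$.
\end{proof}

\begin{lem}\label{lem:source}
Let $h_1,h_2$ be smooth functions on $\S^2$ that agree on the disk $D=\{|w|\le\delta\}$. Suppose that, for $j=1,2$, we have $Xh_j>0$ on $\partial D$, and that $h_j$ has exactly one critical point $p_j$ outside $D$, which is a local maximum. Then $\nabla h_1$ and $\nabla h_2$ are equivalent.
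\end{lem}

\begin{proof}
Let $\varphi^j_t$ be the flow of $\nabla h_j$. It crosses $\partial D$ transversally and outwards, so an orbit meets $\partial D$ at most once. The backward orbit of a point $q\notin D\cup\{p_j\}$ must reach $\partial D$. Otherwise, since the limit points of gradient orbits are critical, it would tend to $p_j$ through points where $h_j>h_j(p_j)$, which is impossible at a local maximum. Hence
\[
\partial D\times[0,\infty)\longrightarrow\S^2\setminus(\inter D\cup\{p_j\}),\qquad(q,t)\longmapsto\varphi^j_t(q),
\]
is a bijection, and by transversality it is a diffeomorphism.

Let $\Psi$ be the identity on $D$, and put $\Psi(\varphi^1_t(q))=\varphi^2_t(q)$ for $q\in\partial D$ and $t\ge0$. This is a homeomorphism from $\S^2\setminus\{p_1\}$ onto $\S^2\setminus\{p_2\}$, so it extends to the one-point compactifications by $\Psi(p_1)=p_2$. It preserves orientation and, since the two fields agree on $D$, it carries directed orbits to directed orbits.
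\end{proof}

\section{Geometrical part}\label{sec:geom}

\subsection{Passing from functions to convex bodies}

\begin{lem}\label{lem:body}
Let $F_\lambda$ be a family of functions with $m(F_\lambda)=0$. For every sufficiently small $\varepsilon>0$, the functions $r_\lambda=(1+\varepsilon F_\lambda)^{1/4}$ are the radial functions of smooth convex bodies with center of mass at the origin, and $\nabla r_\lambda$ is equivalent to $\nabla F_\lambda$.
\end{lem}

\begin{proof}
Put $K(\lambda)=\{q\in\R^3:N_\lambda(q)\le1\}$, where $N_\lambda(q)=|q|^2/r_\lambda(q/|q|)^2$ and $N_\lambda(0)=0$. The Hessian of $N_\lambda$ is homogeneous of degree zero, and as $\varepsilon\to0$ it tends to twice the identity, uniformly in $q\neq0$ and $\lambda$. So for small $\varepsilon$ the function $N_\lambda$ is convex on segments that miss the origin, and by continuity on all segments. Thus $K(\lambda)$ is convex. In polar coordinates,
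\[
\int_{K(\lambda)}q\,dq=\tfrac14\,m(r_\lambda^4)=\tfrac14\,m(1)+\tfrac\varepsilon4\,m(F_\lambda)=0 .
\]
Finally, $\nabla r_\lambda=\frac\varepsilon4r_\lambda^{-3}\nabla F_\lambda$.
\end{proof}

\subsection{An explicit g\"omb\"oc}

Following Sloan \cite{Sloan}, we set
\[
\Gamma(x,y,z)=1+x\cos P(z)+y\sin P(z),\qquad P(z)=\tfrac\pi2(3z-z^3).
\]

\begin{lem}\label{lem:gomboc}
We have $\Gamma\ge0$ and $m(\Gamma)=0$. There is a $\rho>0$ such that
\begin{enumerate}
\item[(i)] $X\Gamma>0$ for $0<|w|\le\rho$;
\item[(ii)] every smooth function sufficiently $C^2$-close to $\Gamma$ on the closed cap $E=\{\rho\le|w|\le\infty\}$ has exactly one critical point in $E$, and this is a nondegenerate local maximum.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x+iy=\sqrt{1-z^2}\,e^{i\phi}$. Then $du=d\phi\,dz$ and $\Gamma-1=\sqrt{1-z^2}\cos(\phi-P(z))$. Integrating first in $\phi$, and using $P'(z)=\frac{3\pi}2(1-z^2)$, we obtain $\int(\Gamma-1)z\,du=0$ and
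\[
\int_{\S^2}(\Gamma-1)(x+iy)\,du=\pi\int_{-1}^1(1-z^2)e^{iP(z)}\,dz=\frac23\int_{-\pi}^{\pi}e^{it}\,dt=0 .
\]
Hence $m(\Gamma)=m(1)=0$.

The function $\Gamma$ is the composition of $1+x$ with the diffeomorphism of $\S^2$ that rotates the circle at height $z$ through the angle $-P(z)$. This diffeomorphism fixes $(\pm1,0,0)$. Therefore $\Gamma\ge0$, and its only critical points are a nondegenerate minimum at $w=0$ and a nondegenerate maximum at $w=\infty$. Now \eqref{eq:radial} gives (i) for small $\rho$.

For (ii), work in the coordinate $\zeta$ and take a small closed disk $U\subset\inter E$ centered at $\zeta=0$. Then $d\Gamma\ne0$ on $E\setminus\inter U$, the Hessian of $\Gamma$ is negative definite on $U$, and $\Gamma$ is larger at the center of $U$ than anywhere on $\partial U$. These three properties survive a $C^2$-small perturbation. The first confines the critical points in $E$ to $U$, the third provides one, and the second makes it unique and a nondegenerate maximum.
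\end{proof}

\subsection{Grafting with a fixed center of mass}

\begin{proof}[Proof of Theorem~\ref{thm:graft}]
Let $f_\lambda$ be as in Lemma~\ref{lem:normal}. Fix a smooth, nondecreasing function $\beta$ of $|w|$ that equals $0$ for $|w|\le1$ and $1$ for $|w|\ge2$. For $0<\delta\le\rho/2$ we define
\begin{equation}\label{eq:graft}
\boxed{\;F_\lambda(w)=f_\lambda(w/\delta)+\beta(w/\delta)\,\Gamma(w)-\beta(w/\rho)\,\langle a_\lambda,u\rangle\;}
\end{equation}
where $u\in\S^2$ is the point with coordinate $w$, and $a_\lambda\in\R^3$ is chosen as follows.

The linear map $A:a\mapsto m\big(\beta(w/\rho)\langle a,u\rangle\big)$ of $\R^3$ does not depend on $\delta$ or $\lambda$. It is invertible, because $\langle Aa,a\rangle=\int\beta(w/\rho)\langle a,u\rangle^2\,du>0$ for $a\ne0$. Let $H_\lambda$ be the sum of the first two terms in \eqref{eq:graft}, and put $a_\lambda=A^{-1}m(H_\lambda)$. Then $F_\lambda$ is a family of functions, and
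\[
m(F_\lambda)=0 .
\]

The correction $a_\lambda$ is small. Indeed,
\[
|H_\lambda(w)-\Gamma(w)|\le\max_{\mu\in[0,1]}|f_\mu(w/\delta)|+\big(1-\beta(w/\delta)\big)\Gamma(w).
\]
The right-hand side is independent of $\lambda$ and bounded independently of $\delta$. Since $f_\mu(\infty)=0$, it tends to $0$ at each $w\ne0$ as $\delta\to0$. By dominated convergence, $m(H_\lambda)=m(H_\lambda-\Gamma)\to0$, and so $a_\lambda\to0$ uniformly in $\lambda$.

We now examine $F_\lambda$ in three regions.

\emph{The outer cap $E$.} Here $\beta(w/\delta)=1$. Writing $\tilde f_\lambda(\zeta)=f_\lambda(1/\zeta)$, we have
\[
F_\lambda-\Gamma=\tilde f_\lambda(\delta\zeta)-\beta(w/\rho)\langle a_\lambda,u\rangle,\qquad|\zeta|\le1/\rho .
\]
Since $\tilde f_\lambda(0)=0$ and $a_\lambda\to0$, both terms tend to $0$ in $C^2(E)$ as $\delta\to0$, uniformly in $\lambda$. By Lemma~\ref{lem:gomboc}(ii) we can fix $\delta$ so that every $F_\lambda$ has exactly one critical point in $E$, a nondegenerate local maximum.

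\emph{The annulus $\delta\le|w|\le\rho$.} Here the last term of \eqref{eq:graft} vanishes, and
\[
XF_\lambda(w)=(Xf_\lambda)(w/\delta)+(X\beta)(w/\delta)\,\Gamma(w)+\beta(w/\delta)\,X\Gamma(w)>0 ,
\]
because the first summand is positive by \eqref{eq:normal} and the other two are nonnegative by Lemma~\ref{lem:gomboc}. So the annulus contains no critical point.

\emph{The inner cap $D=\{|w|\le\delta\}$.} Here $F_\lambda(w)=f_\lambda(w/\delta)$.

By \eqref{eq:normal}, the only critical point of $f_\lambda(w/\delta)$ outside $D$ is the maximum at $\infty$. Thus Lemma~\ref{lem:source} applies to $f_\lambda(w/\delta)$ and $F_\lambda$. Together with \eqref{eq:conf}, it shows that $\nabla F_\lambda$ is equivalent to $\nabla f_\lambda$ for every $\lambda$. Lemma~\ref{lem:body} now provides the bodies $K(\lambda)$, which tend to the unit ball as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
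An edge has a persistent maximum by Lemma~\ref{lem:persist}. For a constant generic family, any global maximum point is persistent. In both cases Theorem~\ref{thm:graft} applies.
\end{proof}

On $D$ the field $\nabla r_{K(\lambda)}$ is, up to a positive factor, a diffeomorphic copy of $\mathbf v(\lambda)$ with a neighborhood of $p_\lambda$ removed, and its only other zero is nondegenerate. So for an edge, the bodies are generic for $\lambda\neq\lambda^\star$, and at $\lambda^\star$ they exhibit the prescribed saddle-node or saddle-saddle connection.

\section{Summary}

We have realized all edges of the metagraph by smooth convex bodies, using the single formula \eqref{eq:graft}. The same formula treats many families with several bifurcations. Call a saddle-node a \emph{creation} if a pair of critical points appears there as $\lambda$ increases, and an \emph{annihilation} if a pair disappears. The following extends Corollary~1 of \cite{DHL}, which excludes saddle-saddle connections and allows nonsmooth bodies.

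\begin{cor}
Let $\mathbf v(\lambda)$ be generic except at finitely many values in $(0,1)$, at each of which it has a codimension~1 bifurcation. If its saddle-nodes are all creations, or all annihilations, then it is realized by a family of smooth convex bodies.
\end{cor}

\begin{proof}
Reversing $\lambda$ if necessary, we assume that they are all creations. Continue a maximum of $f_0$ as in Lemma~\ref{lem:persist}. Just before a creation there are no critical points near the saddle-node, so the branch cannot end there. It is therefore a persistent maximum, and Theorem~\ref{thm:graft} applies.
\end{proof}

Our bodies are nearly spherical, and the construction says nothing about which transitions natural abrasion prefers. It also does not decide whether each tertiary class of convex bodies is connected, which is Conjecture~1 of \cite{DHL}.

\end{document}
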